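# Thermalized Nonlinear Topological Lattices: from Sharp Chiral Bands to a Broad Edge Line

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Su–Schrieffer–Heeger chain with Klein-Gordon nonlinearity in thermal equilibrium. Simulations by Many Manda *et al.* indicated that its renormalized squared dispersion relation is symmetric about the frequency of the edge mode. We derive the spectrum from the Hamiltonian dynamics, uniformly in the lattice size. At weak nonlinearity every bulk line is much narrower than its shift, and all squared bulk frequencies move by one explicit constant. This proves the symmetry of the bands. The edge mode, however, is not at their center of symmetry. Its line is as broad as its shift, and we obtain its limiting shape and peak in closed form. For mean-square frequencies the bulk symmetry holds at every temperature, as does the displacement of the edge mode in the stiffening quartic chain. For equipartition frequencies the symmetry fails at second order.

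## I. Introduction

A thermalized nonlinear lattice often behaves like a linear one with modified frequencies. Such *renormalized dispersion relations* were identified numerically and by formal arguments in the Fermi-Pasta-Ulam-Tsingou (FPUT) chain [1] and in the Klein-Gordon (KG) equation, where the squared frequencies acquire a mean-field shift [2].

*Topological lattices* add a symmetry and an edge state to this problem. Many Manda, Chaunsali, Theocharis and Skokos [3] simulated a 100-site Su–Schrieffer–Heeger (SSH) chain with KG nonlinearity [4]. After thermalization they measured a shift of the squared frequencies that was nearly independent of the mode. They concluded that the spectrum stays symmetric about the renormalized mid-gap mode. Dimerized lattices have also been treated by self-consistent phonon theory [5], and recently by diagrams and simulations that reveal temperature-induced topological transitions [6]. For a single nonlinear oscillator in a medium, Dykman and Krivoglaz showed that amplitude fluctuations produce an asymmetric line [7].

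Rigorous work has addressed other questions. Adiabatic invariants of long chains were constructed in Refs. [8,9], which control energies rather than phases. Equilibrium field correlations were obtained up to kinetic times for the lattice nonlinear Schrödinger equation in dimension at least four [10]. Kinetic asymptotics for FPUT mode energies, with a deterministic phase renormalization, were proved in Ref. [11]; see also the review [12]. We know of no derivation of the lines measured in Ref. [3].

Three questions therefore remain. Do the modes have frequencies sharp enough for the symmetry to be meaningful? Does the edge mode share the common shift? Is the symmetry exact?

We answer them here. Let $\varepsilon$ be the product of the nonlinear coefficient and the temperature, and let the chain have at least of order $1/|\varepsilon|$ sites. Every bulk line then has shift of order $\varepsilon$ and width $O(|\varepsilon|^{5/4})$. For typical modes the width is $O(|\varepsilon|^{3/2}|\log|\varepsilon||)$. The edge line has width of order $|\varepsilon|$, and for the parameters of Ref. [3] its squared peak frequency moves by only 55% of the bulk shift. The mean-field shift and the broadening mechanism are those anticipated in Refs. [2,7]. Our contributions are their proof for the deterministic chain, the explicit edge spectrum, and the precise range of validity of the symmetry.

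Section II defines the model and Sec. III describes its linear modes. Section IV sets up the observables and an averaging method. The results are stated and proved in Sec. V, and Sec. VI concludes. The appendices contain the technical estimates.

## II. Model description

Fix $0<\gamma<1$ and $\gamma_0>0$, and put $J_\pm=1\pm\gamma$ and $\alpha=2+\gamma_0$. As in Ref. [3], the chain has an even number $n$ of sites, a fixed left end and a free right end:

$$
\mathcal H=\tfrac12|p|^2+\tfrac12x\cdot Dx+\sum_jW(x_j),\qquad D=\alpha-M .
$$

The symmetric matrix $M$ has $M_{j,j+1}=J_-$ for odd $j$, $M_{j,j+1}=J_+$ for even $j$, and $M_{nn}=J_+$. Its other entries vanish.

We take $W$ even and $C^2$, with

$$
\inf W''>-\gamma_0,\qquad |W''(x)-3\Gamma x^2|\le C(x^4+|x|^s)
$$

for some $\Gamma\ne0$ and $s\ge4$. This includes $W=\Gamma x^4/4$ with $\Gamma>0$. For $\Gamma<0$ the pure quartic has no Gibbs state, but $W$ may coincide with it on any compact interval where $3|\Gamma|x^2<\gamma_0$.

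Initial data follow the Gibbs distribution at temperature $T$. We measure $x,p$ in units of $\sqrt T$ and set

$$
\varepsilon=\Gamma T,\qquad \eta=|\varepsilon|+1/n .
$$

The equations of motion become

$$
\ddot x=-\nabla U=-Dx-f(x),\qquad f(x_j)=T^{-1/2}W'(\sqrt T x_j)=\varepsilon x_j^3+\varepsilon^2f_1(x_j). \tag{1}
$$

Here $f_1$ is odd, and $f_1,f_1'$ are polynomially bounded uniformly in $T\le1$. The invariant density is proportional to $e^{-|p|^2/2-U(x)}$. Its averages and $L^q$ norms are written $\langle\cdot\rangle$ and $\|\cdot\|_q$.

Except in Sec. V D, $\eta$ is assumed small. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\gamma,\gamma_0,W$ and $q$. **No relation between $n$ and $T$ is imposed.**

## III. Topological edge state and linear waves

The infinite linear chain has the bands $\omega^2=\alpha\pm|h(\xi)|$, where $h(\xi)=J_++J_-e^{i\xi}$. Chiral symmetry makes them mirror images about $\alpha$. Define

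$$
\Delta=\sqrt{(\alpha^2-4)(\alpha^2-4\gamma^2)},\qquad g=\frac\alpha\Delta,\qquad
\rho=\frac{\alpha^2-J_+^2-J_-^2-\Delta}{2J_+J_-}\in(0,1).
$$

Fourier inversion of $G=(\alpha+M)(\alpha^2-M^2)^{-1}$ gives the Green function of the infinite chain. For $m\ge0$,

$$
G_{jj}=g,\qquad G_{0,2m}=g\rho^m,\qquad G_{0,2m+1}=\frac{(J_++J_-\rho)\rho^m}{\Delta}. \tag{2}
$$

The matrix $D_+$ of the half-line with a fixed end has the eigenvalue $\alpha$. Its eigenvector is the edge state

$$
u_{2m+1}=\sqrt{1-r^2}\,(-r)^m,\qquad u_{2m}=0,\qquad r=J_-/J_+ .
$$

Since $(D_+^{-1})_{jj}=g-G_{0j}^2/g$, summing geometric series gives

$$
S:=\sum_ju_j^4=\frac{2\gamma}{1+\gamma^2},\qquad
g_e:=\sum_ju_j^2(D_+^{-1})_{jj}=g-\frac{4\gamma}{\alpha\Delta}\,\frac{1+r\rho}{1-r\rho}. \tag{3}
$$

For the finite chain, let $D\phi_k=\omega_k^2\phi_k$ with real orthonormal $\phi_k$, and put $w_j=(D^{-1})_{jj}-g$. The next two lemmas are proved in Appendix A.

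**Lemma 1.** *Exactly one mode, labeled $e$, lies in the gap, and $|\omega_e^2-\alpha|+|\phi_e-u|\lesssim e^{-cn}$. All other modes, called bulk modes, lie in the bands and satisfy $\max_j\phi_k(j)^2\lesssim1/n$. Moreover,*

$$
\sum_j|w_j|\lesssim1,\qquad \sum_j\phi_e(j)^2w_j=g_e-g+O(1/n).
$$

We shall compare the nonlinear dynamics with the linear one defined by

$$
K=D+3\varepsilon g,\qquad \nu_k^2=\omega_k^2+3\varepsilon g .
$$

Let $\Pi$ project on the bulk modes, and set $B^{(\beta)}(t)=\Pi K^{-\beta}e^{it\sqrt K}$ for $\beta=0,1$.

**Lemma 2.** *For $|t|\le cn$, both matrices $B=B^{(\beta)}$ satisfy*

$$
\max_j\sum_l|B_{jl}(t)|^3\lesssim(1+|t|)^{-1/2},\qquad
\max_j\sum_l|B_{jl}(t)|^4\lesssim\frac{\log(2+|t|)}{1+|t|}, \tag{4}
$$

$$
\int_{-cn}^{cn}\sum_{j,l}|\phi_e(j)\phi_e(l)|\,|B_{jl}(t)|^2\,dt\lesssim1. \tag{5}
$$

## IV. Analytical framework

### A. Spectral observables

Up to normalization, the mode amplitudes of Ref. [3] are

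$$
a_k=P_k+i\omega_kQ_k,\qquad P_k=\phi_k\cdot p,\qquad Q_k=\phi_k\cdot x .
$$

The *line* of mode $k$ is the probability measure $\sigma_k$ defined by

$$
\langle a_k(t)\bar a_k(0)\rangle=\langle|a_k|^2\rangle\int e^{i\Omega t}\,d\sigma_k(\Omega).
$$

Following Ref. [3], a *renormalized frequency* $\tilde\omega_k$ is a maximizer of the averaged power spectrum over a time window $t_w$,

$$
\mathcal S_k(\Omega)=\frac1{t_w}\Big\langle\Big|\int_0^{t_w}a_k(t)e^{-i\Omega t}dt\Big|^2\Big\rangle .
$$

A direct bound on the nonlinear force gives only a width $O(|\varepsilon|)$, which is as large as the shift. To locate the lines we must follow the dynamics beyond the time $1/|\varepsilon|$.

### B. Averaging in the Gibbs state

Write Eq. (1) as $\ddot x=-Kx-\varepsilon b(x)$, where $b(x_j)=f(x_j)/\varepsilon-3gx_j$. The generator of the motion is $L=L_0+L_1$. Here $L_0$ generates the linear flow $\Phi_t$ of $K$, and

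$$
L_1=-\varepsilon\sum_jb(x_j)\partial_{p_j}.
$$

The flow $\Phi_t$ is uniformly bounded. It preserves the Gaussian measure $\mu_0$ with covariance $K^{-1}\oplus1$. Colons denote Wick ordering with respect to $\mu_0$.

With $z=(x,p)$, let $\mathcal W$ be the space of complex polynomials $Y=\ell\cdot z+\frac16{:}A(z,z,z){:}$, with $A$ symmetric. Define

$$
N(Y)=\|Y\|_{L^2(\mu_0)}\asymp|\ell|+|A|,\qquad [Y]=\sup_{\|X\|\le1}|A{:}X| .
$$

Here $|A|$ is the Hilbert–Schmidt norm, $\|X\|$ is the operator norm, and $(A{:}X)_l=\sum_{j,m}A_{ljm}X_{jm}$. Note that $[Y\circ\Phi_t]\lesssim[Y]$, and that $[\sum_j\phi_j{:}x_j^3{:}]\le6|\phi|$.

**Lemma 3.** *For $Y\in\mathcal W$ and $q<\infty$,*

$$
\|Y\|_q+|\varepsilon|^{-1}\|L_1Y\|_2\lesssim N(Y)+|\varepsilon|\,[Y].
$$

The proof is in Appendix B. The lemma reduces estimates in the interacting state to Gaussian computations, with no loss in $n$.

Next we construct approximately invariant quantities in $L^2$, a strategy taken from Refs. [8,9]. Fix $\tau=c/\eta$, so that $\tau\le cn$ and $|\varepsilon|\tau\le1$.

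**Lemma 4.** *Let $F\in\mathcal W$ with $[F]\lesssim1$, let $\nu\in\mathbb R$, and put*

$$
Y_t=\int_0^te^{-i\nu s}F\circ\Phi_s\,ds,\qquad
\Theta=1+N(Y_\tau)+\frac1\tau\int_0^\tau N(Y_t)\,dt .
$$

*There is $Z\in\mathcal W$ such that $\|Z\|_q\lesssim\Theta$ and $\|F+(L-i\nu)Z\|_2\lesssim\eta\Theta$.*

*Proof.* Take $Z=\tau^{-1}\int_0^\tau Y_t\,dt$. Since $(L_0-i\nu)Y_t=e^{-i\nu t}F\circ\Phi_t-F$, we have

$$
F+(L-i\nu)Z=Y_\tau/\tau+L_1Z .
$$

Also $|\varepsilon|[Y_t]\lesssim|\varepsilon|\tau\le1$ for $t\le\tau$. Now apply Lemma 3 to $Y_\tau$ and $Z$. ∎

In the next two proofs we fix a mode, write $\phi=\phi_k$ and $\nu=\nu_k$, and use $a=P_k+i\nu Q_k$. This differs from $a_k$ by $O(\varepsilon)$ in every $L^q$. By the definition of $b$ and Eq. (B2),

$$
(L-i\nu)a=-\varepsilon\,\phi\cdot b
=-\varepsilon\Big(\sum_j\phi_j{:}x_j^3{:}+3\sum_j\phi_jw_jx_j\Big)+O_{L^2}(\varepsilon^2). \tag{6}
$$

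## V. Results

### A. Renormalized frequencies and widths of the bulk modes

**Theorem 1.** *There are numbers $\delta_k>0$, indexed by the bulk modes, with*

$$
\max_k\delta_k\lesssim\eta^{1/4},\qquad \frac1n\sum_k\delta_k^2\lesssim\eta\log^2\eta ,
$$

*such that for all real $t$ and all $R>0$,*

$$
\|a_k(t)-e^{i\nu_kt}a_k(0)\|_2\le\delta_k(1+|\varepsilon t|), \tag{7}
$$

$$
\sigma_k\big(|\Omega-\nu_k|\ge R|\varepsilon|\delta_k\big)\lesssim R^{-2}+\delta_k^2 . \tag{8}
$$

*Proof.* Apply Lemma 4 to $F=\sum_j\phi_j{:}x_j^3{:}$. In the linear dynamics, the covariance of $x_j(s)$ and $x_l(0)$ is

$$
\mathcal C_{jl}(s)=\operatorname{Re}B^{(1)}_{jl}(s)+\nu_e^{-2}\cos(\nu_es)\,\phi_e(j)\phi_e(l).
$$

Put $\mathcal A_{jl}=6\,\mathcal C_{jl}^3$. Wick's rule gives

$$
N(Y_t)^2=\int_{-t}^t(t-|s|)\,e^{-i\nu s}\,\phi\cdot\mathcal A(s)\phi\,ds . \tag{9}
$$

Use the Schur test with Eq. (4) for the bulk part of $\mathcal C$, and Lemma 1 for the edge part. This yields $|\phi\cdot\mathcal A(s)\phi|\lesssim(1+|s|)^{-1/2}+1/n$. Hence $\Theta_k\lesssim\tau^{3/4}$.

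Summing Eq. (9) over the bulk modes replaces $e^{-i\nu s}\phi\cdot\mathcal A\phi$ by $\operatorname{tr}[\mathcal A(s)B^{(0)}(-s)]$. By Hölder's inequality and Eq. (4), this trace is

$$
O\Big(n\,\frac{\log(2+|s|)}{1+|s|}+1\Big).
$$

Hence $n^{-1}\sum_k\Theta_k^2\lesssim\tau\log^2\tau$. The numbers $\delta_k=C(\eta\Theta_k+\eta^{1/2})$ therefore obey the stated bounds.

The linear term in the parentheses of Eq. (6) has norm $O(n^{-1/2})$ by Lemma 1. So $\hat a=a-\varepsilon Z$ satisfies, for $C$ large,

$$
\|\hat a-a_k\|_2\le\delta_k/2,\qquad \|(L-i\nu)\hat a\|_2\le|\varepsilon|\delta_k .
$$

Integrating in time and using the invariance of the Gibbs state gives Eq. (7).

The evolution is unitary on $L^2$. Its spectral projection on $|\Omega-\nu|\ge R|\varepsilon|\delta_k$ maps $\hat a$ to a vector of norm at most $1/R$. It thus maps $a_k$ to one of norm at most $1/R+\delta_k$, which gives Eq. (8). ∎

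### B. Line shape of the edge mode

A localized mode feels its own amplitude, however long the chain is. Define

$$
\kappa_0=\frac{3}{2\sqrt\alpha}\Big(g_e-\frac S\alpha\Big),\qquad \kappa_1=\frac{3S}{4\alpha^{3/2}} .
$$

**Theorem 2.** *For all real $t$,*

$$
\tfrac12\langle a_e(t)\bar a_e(0)\rangle=\frac{e^{i(\omega_e+\varepsilon\kappa_0)t}}{(1-i\varepsilon\kappa_1t)^2}+O\big(\eta^{1/2}(1+|\varepsilon t|)^2\big), \tag{10}
$$

$$
\big\||a_e(t)|-|a_e(0)|\big\|_2\lesssim\eta^{1/2}(1+|\varepsilon t|). \tag{11}
$$

*As $\eta\to0$, the law of $(\Omega-\omega_e)/\varepsilon$ under $\sigma_e$ converges weakly to that of $\kappa_0+\kappa_1X$, where $X$ has density $Xe^{-X}$ on $X>0$.*

For $n\gtrsim1/|\varepsilon|$, Eq. (10) is accurate for $t\ll|\varepsilon|^{-5/4}$, and the edge amplitude is conserved for $t\ll|\varepsilon|^{-3/2}$.

*Proof.* Write $x=Q\phi+y$ with $y=\Pi x$. Put $S_n=\sum_j\phi_j^4$ and $\bar w=\sum_j\phi_j^2w_j$. Since $Q$ and $y$ are independent under $\mu_0$, the parentheses in Eq. (6) equal $F_1+F_2+F_3$, where

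$$
\begin{aligned}
F_1&=S_n{:}Q^3{:}+3\bar wQ,\\
F_2&=3\sum_j\big(\phi_j^3{:}Q^2{:}+\phi_jw_j\big)y_j,\\
F_3&=3Q\sum_j\phi_j^2{:}y_j^2{:}+\sum_j\phi_j{:}y_j^3{:}\,.
\end{aligned}
$$

*Resonant part.* Let $I=|a|^2/2$. We have $Q=(a-\bar a)/(2i\nu)$ and ${:}a^2\bar a{:}=2a(I-2)$. The component of $F_1$ with frequency $\nu$ is therefore

$$
F_{\rm res}=-i\,[\beta_0+\beta_1(I-2)]\,a,\qquad \beta_0=\frac{3\bar w}{2\nu},\qquad \beta_1=\frac{3S_n}{4\nu^3}.
$$

*Remaining terms.* Apply Lemma 4 to $F=F_1+F_2+F_3-F_{\rm res}$. Its cubic tensor differs from that of $\sum_j\phi_j{:}x_j^3{:}$ by a bounded tensor in the two edge variables, so $[F]\lesssim1$.

Under $\Phi_t$, the term $F_1-F_{\rm res}$ has frequencies $-\nu$ and $\pm3\nu$. The term $F_2$ has frequencies $\pm\nu_k$ and $\pm2\nu\pm\nu_k$, with $k$ in the bulk. All of these stay a fixed distance from $\nu$, because $\nu$ lies in the gap and $3\sqrt\alpha>\sqrt{\alpha+2}$. These terms contribute $O(1)$ to $N(Y_t)$.

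By Wick's rule, the Gaussian autocovariance of $F_3$ is at most $C\sum_{j,l}|\phi_j\phi_l||B^{(1)}_{jl}(s)|^2$. By Eq. (5) it contributes $O(t^{1/2})$ to $N(Y_t)$. Thus $\Theta\lesssim\eta^{-1/2}$.

Set $\hat a=a-\varepsilon Z$ and $\hat I=|\hat a|^2/2$. Then $\|\hat a-a\|_q\lesssim\eta^{1/2}$. Using this with $q=6$ to replace $a$ by $\hat a$ in $F_{\rm res}$, we obtain

$$
L\hat a=i\,\Omega(\hat I)\,\hat a+\mathcal R,\qquad
\Omega(I)=\nu+\varepsilon[\beta_0+\beta_1(I-2)],\qquad
\|\mathcal R\|_2\lesssim|\varepsilon|\eta^{1/2}. \tag{12}
$$

*Integration.* Since $\Omega$ is real, $|d|\hat a|/dt|\le|\mathcal R|$ almost everywhere. Stationarity gives $\||\hat a(t)|-|\hat a(0)|\|_2\lesssim\eta^{1/2}|\varepsilon t|$, which proves Eq. (11). For $t\ge0$, Eq. (12) also gives

$$
|\hat a(t)-e^{i\Omega(\hat I(0))t}\hat a(0)|\le\int_0^t\Big(|\varepsilon\beta_1|\,|\hat I(s)-\hat I(0)|\,|\hat a(s)|+|\mathcal R(s)|\Big)ds .
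$$

Multiply by $|\hat a(0)|$ and average. Factor $\hat I(s)-\hat I(0)$ as a difference of squares, and apply Hölder's inequality with one $L^2$ and three $L^6$ factors. Returning from $\hat a$ to $a_e$ and from $\hat I$ to $I$, we find

$$
\tfrac12\langle a_e(t)\bar a_e(0)\rangle=\langle Ie^{i\Omega(I)t}\rangle+O\big(\eta^{1/2}(1+|\varepsilon t|)^2\big).
$$

Negative times follow by complex conjugation.

*Law of $I$.* Let $\pi$ and $\pi_0$ be the densities of $Q$ in the Gibbs state and under $\mu_0$. Then

$$
(\log\pi/\pi_0)'=-\varepsilon\,\langle\phi\cdot b\mid Q\rangle .
$$

The Gaussian Poincaré inequality for $\sqrt{\pi/\pi_0}$, with Eq. (B2), gives $\int(\sqrt\pi-\sqrt{\pi_0})^2\lesssim\varepsilon^2$. In both states $P$ is an independent standard Gaussian. By the Cauchy–Schwarz inequality we may therefore compute $\langle Ie^{i\Omega(I)t}\rangle$ under $\mu_0$, with error $O(\varepsilon)$ uniformly in $t$. There $I$ is exponential with mean one, and the average equals

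$$
e^{i(\nu+\varepsilon\beta_0-2\varepsilon\beta_1)t}\,(1-i\varepsilon\beta_1t)^{-2}.
$$

Lemma 1 gives $\beta_1=\kappa_1+O(\eta)$ and $\nu+\varepsilon\beta_0-2\varepsilon\beta_1=\omega_e+\varepsilon\kappa_0+O(\varepsilon\eta)$. This proves Eq. (10). The weak convergence follows from Lévy's continuity theorem. ∎

### C. Symmetry of the measured dispersion relation

We now apply both theorems to the quantity measured in Ref. [3].

**Corollary.** *Let $\eta\to0$ and $t_w=\Lambda/|\varepsilon|$, with $\Lambda\to\infty$ and $\Lambda\eta^{1/6}\to0$. Then, uniformly over the bulk modes,*

$$
\tilde\omega_k^2=\omega_k^2+3\varepsilon g+o(\varepsilon),
$$

*whereas*

$$
\tilde\omega_e^2=\omega_e^2+3\varepsilon g_p+o(\varepsilon),\qquad g_p=g_e-\frac{S}{2\alpha}.
$$

*For all $0<\gamma<1$ and $\gamma_0>0$ we have $0<g_p<g_e<g$.*

*Proof.* By Eq. (7), $\mathcal S_k(\Omega)/t_w$ differs from $2(\sin v/v)^2$, where $v=(\Omega-\nu_k)t_w/2$, by $O(\eta^{1/4}\Lambda)$ uniformly in $\Omega$. Every maximizer is thus within $o(1/t_w)$ of $\nu_k$.

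For the edge mode, Eq. (10) gives, uniformly in $v$,

$$
\frac{|\varepsilon|}2\,\mathcal S_e(\omega_e+\varepsilon v)=\int_{-\Lambda}^{\Lambda}\Big(1-\frac{|s|}\Lambda\Big)\frac{e^{i(\kappa_0-v)s}}{(1-i\kappa_1s)^2}\,ds+O(\eta^{1/2}\Lambda^3).
$$

The right side converges uniformly to $2\pi$ times the density of $\kappa_0+\kappa_1X$. That density is continuous, vanishes at infinity, and has its only maximum at $\kappa_0+\kappa_1$. Finally, $2\sqrt\alpha(\kappa_0+\kappa_1)=3g_p$.

The inequalities follow from Eq. (3) and from $(D_+^{-1})_{jj}\ge u_j^2/\alpha$. ∎

To leading order, the renormalized bands are therefore $\alpha+3\varepsilon g\pm|h(\xi)|$, which proves the symmetry observed in Ref. [3]. Their center, however, is not the edge frequency. The edge peak misses it by $3|\varepsilon|(g-g_p)$, which is of the same order as the shift itself.

For $\gamma_0=1$ and $\gamma=0.4$, the formulas give $g\approx0.464$, $g_e\approx0.372$ and $g_p\approx0.257$. The table evaluates the magnitudes of the leading shifts for $n=100$, taking $T=\mathcal H/n$.

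| $\mathcal H$ | $\Gamma$ | Mean shift in Ref. [3] | Bulk formula | Edge formula |
|---|---|---|---|---|
| 2.417 | −0.8 | 0.025 ± 0.004 | 0.027 | 0.015 |
| 4.214 | −0.8 | 0.047 ± 0.004 | 0.047 | 0.026 |
| 7.019 | −0.8 | 0.074 ± 0.004 | 0.078 | 0.043 |
| 8.367 | 0.8 | 0.085 ± 0.005 | 0.093 | 0.052 |

No parameter is fitted. The comparison is only indicative, since our results are asymptotic and canonical, while the published runs have fixed energy. The last column is a prediction that we have not tested numerically.

### D. Beyond the leading order

At higher orders, different definitions of frequency need not agree. We consider two of them.

The *mean-square frequency* $\overline{\Omega^2_k}=\langle\dot P_k^2\rangle/\langle P_k^2\rangle$ is the second moment of the momentum spectrum. The *equipartition frequency* [1,2] has square $v_k=\langle|P_k|^2\rangle/\langle|Q_k|^2\rangle$. Let $m(T)$ be the average of $f'(x_j)$ in the infinite chain. It is independent of $j$ by translation and bond-reflection symmetry.

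**Theorem 3.**

*(a) For every $T>0$, uniformly over the bulk modes, $\overline{\Omega_k^2}=\omega_k^2+m(T)+O_T(1/n)$.*

*(b) If $W=\Gamma x^4/4$ with $\Gamma>0$, then $\lim_{n\to\infty}\overline{\Omega_e^2}<\alpha+m(T)$ for every $T>0$.*

*(c) On a periodic chain with $\eta$ small, the two Bloch modes of wave number $\xi$ satisfy*

$$
v_{\xi,+}+v_{\xi,-}=2\alpha+2\langle f'(x_1)\rangle-\frac{12\,\varepsilon^2g^3(1-\rho^6)}{1-2\rho^3\cos\xi+\rho^6}+O\big(|\varepsilon|^3+\varepsilon^2e^{-cn}\big).
$$

The sum in (c) depends on $\xi$, so chiral partners have no common center at order $\varepsilon^2$. For the parameters above, the varying part is about $0.005\,\varepsilon^2\cos\xi$, far below the scatter reported in Ref. [3].

*Proof.* Integration by parts gives $\langle\nabla U\,\nabla U^{\mathsf T}\rangle=\langle\nabla^2U\rangle$. This is the classical second-moment sum rule,

$$
\overline{\Omega_k^2}=\omega_k^2+\sum_j\phi_k(j)^2\langle f'(x_j)\rangle. \tag{13}
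$$

The two-site transfer operator of the chain has a strictly positive Hilbert–Schmidt kernel. By Jentzsch's theorem its leading eigenvalue is simple and strictly dominant. The line and half-line states therefore exist, and boundary effects decay exponentially. In particular, $\sum_j|\langle f'(x_j)\rangle-m(T)|\le C(T)$. Lemma 1 now gives (a).

For (b), denote half-line averages by $\langle\cdot\rangle_+$. By Eq. (13), the limit equals $\alpha+3\varepsilon\sum_ju_j^2\langle x_j^2\rangle_+$. The state of the infinite chain, restricted to $j\ge1$, is the half-line state reweighted by

$$
\zeta(x_1)=\langle\cosh(J_+x_0x_1)\rangle_{\rm left},
$$

where $x_0$ is averaged over the decoupled left half-line. Hence

$$
\langle x_j^2\rangle_{\rm line}-\langle x_j^2\rangle_+=\frac{\operatorname{Cov}_+(x_j^2,\zeta(x_1))}{\langle\zeta\rangle_+}.
$$

The function $\zeta$ is a power series in $x_1^2$ with positive coefficients. The second Griffiths inequality [13] states that monomials have nonnegative covariance for ferromagnetic pair couplings and even single-site measures. So the right side is nonnegative. It is strictly positive for $j=1$, since both functions then increase strictly with $|x_1|$. As $u_1\ne0$, this proves (b).

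Part (c) is proved in Appendix C. ∎

## VI. Conclusion

We derived the equilibrium spectrum of the weakly nonlinear SSH chain from its Hamiltonian dynamics, uniformly in its length. The bulk lines are sharp on the scale of their shift and form two symmetric bands. The edge line is broad, asymmetric and displaced from their center. Beyond leading order, the symmetry survives for mean-square frequencies and fails for equipartition frequencies.

Our analysis starts from the Gibbs state. It does not prove that an initially excited edge state thermalizes, for which the evidence of Ref. [3] remains numerical. We also do not claim that the exponents in the error bounds are optimal. A natural next step is to reach the time $\varepsilon^{-2}$, at which four-wave collisions are expected to change the edge amplitude.

## Appendix A: Estimates for the linear chain

**Eigenvectors.** Split $M=M'+M''$ into its entries $J_+$ and $J_-$. These parts have norms $J_+$ and $J_-$, so $\|M\|\le2$. On the hyperplane $x_1=0$ we have $|M'x|=J_+|x|$, hence $|Mx|\ge2\gamma|x|$. Thus $M$ has at most one eigenvalue in $(-2\gamma,2\gamma)$. The truncation of $u$ satisfies $|Mu|\lesssim r^{n/2}$, which gives the claims on $\omega_e$ and $\phi_e$.

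Any other eigenvalue $E$ of $M$ has $|E|=|h(\xi)|$ for some $\xi$. The eigenvalue equation with $x_0=0$ gives

$$
x_{2m}\propto\frac{\sin m\xi}{\sin\xi},\qquad Ex_{2m+1}=J_+x_{2m}+J_-x_{2m+2},
$$

with the obvious limits when $\sin\xi=0$. Moreover,

$$
\max_{m\le n/2}\sin^2m\xi\lesssim\frac1n\sum_{m\le n/2}\sin^2m\xi .
$$

To see this, take $0<\xi\le\pi/2$ by symmetry. If $n\xi\le\pi$, then $\sin m\xi\asymp m\xi$. Otherwise the sum is at least $n/4-1/(4\sin\xi)\ge n/8$. Since $|E|\ge2\gamma$, it follows that $\phi_k(j)^2\lesssim1/n$.

**Reduction to half-lines.** The function $\lambda^{-\beta}e^{it\sqrt\lambda}$ is analytic and $O(e^{C|t|})$ on a fixed ellipse around the spectral interval. For $|t|\le cn$ with $c$ small, its Chebyshev approximation of degree $\lfloor n/4\rfloor$ has exponentially small error. A row of such a polynomial in $K$ sees at most one end of the chain.

Consequently, each row of $B$ agrees, up to $O(e^{-cn})$ in $\ell^2$, with the corresponding bulk row for a half-line. That half-line has a fixed end for $j\le n/2$ and a free end for $j>n/2$. For the free end, the kernel is the infinite-line kernel at $(j,l)$ plus its image at $(j,2n+1-l)$.

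The same reduction for $1/\lambda$ gives $w_j=-G_{0j}^2/g$ on the left half and $w_j=G_{j,2n+1-j}$ on the right half, up to $O(e^{-cn})$. With Eq. (2), this completes Lemma 1.

For the fixed end, $M^2$ on the even sites is diagonalized by the sine transform and is at least $4\gamma^2$. The kernel of $M$ is spanned by $u$. Therefore

$$
\chi(D_+)_{jl}=\chi(\alpha)u_ju_l+\frac1\pi\sum_\pm\int_0^\pi\chi(\alpha\mp|h|)\,\psi^\pm_j\psi^\pm_l\,d\xi, \tag{A1}
$$

$$
\psi^\pm_{2m}=\sin m\xi,\qquad \psi^\pm_{2m+1}=\pm\frac{J_+\sin m\xi+J_-\sin(m+1)\xi}{|h(\xi)|}.
$$

For either end, each bulk entry is thus a sum of boundedly many integrals

$$
\mathcal J(t,d)=\int_{-\pi}^{\pi}e^{i(t\nu(\xi)+d\xi)}\varphi(\xi)\,d\xi,\qquad
\nu^2=\tilde\alpha\pm|h|,\qquad \tilde\alpha=\alpha+3\varepsilon g .
$$

The amplitudes $\varphi$ are periodic and uniformly smooth. For fixed $j$, each integer $d$ occurs for boundedly many $l$.

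**Curvature of the bands.** Put $E=\nu^2-\tilde\alpha$ and $s_\pm^2=\tilde\alpha\pm2$. Differentiating $E^2=J_+^2+J_-^2+2J_+J_-\cos\xi$ gives

$$
\varrho(\nu):=\Big|\frac{d\xi}{d\nu}\Big|=\Big(1-\frac{4\gamma^2}{E^2}\Big)^{-1/2}\frac{4\nu}{\sqrt{(\nu^2-s_-^2)(s_+^2-\nu^2)}} .
$$

The logarithm of the first factor is $\sum_{m\ge1}(4\gamma^2)^mE^{-2m}/(2m)$. It is convex in $\nu$ on each band, because each $E^{-2m}$ is log-convex there. The logarithm of the second factor has second derivative

$$
-\frac1{\nu^2}+\frac12\sum_\pm\Big[\frac1{(\nu\pm s_-)^2}+\frac1{(\nu\pm s_+)^2}\Big]>0 .
$$

Hence $\varrho''>0$. At a zero of $\nu''$ in $(0,\pi)$ we have $\varrho'=0$, and so $|\nu'''|=\varrho''/\varrho^4>0$. At $\xi=0,\pi$, direct differentiation gives $\nu''\ne0$. Each band therefore has two inflection points $\pm\xi_c$, both nondegenerate, uniformly for small $\varepsilon$.

**Decay.** We use van der Corput's lemma [14]. It bounds an oscillatory integral by $C\lambda^{-1/m}$ when the $m$th derivative of its phase is at least $\lambda$ in modulus. For $m=1$ that derivative must also be monotone.

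Let $t\ge1$ and $|d|\le Ct$, and put $\delta=\min_\pm|d/t+\nu'(\pm\xi_c)|$. The cases $m=2,3$ give $|\mathcal J|\lesssim t^{-1/3}$. On $|\xi\mp\xi_c|\le c\sqrt\delta$, the case $m=1$ gives $O(1/(t\delta))$. Elsewhere $|\nu''|\gtrsim\sqrt\delta$, and $m=2$ gives $O(t^{-1/2}\delta^{-1/4})$. Treating $\delta\ge t^{-2/3}$ and $\delta<t^{-2/3}$ separately, we obtain

$$
|\mathcal J(t,d)|\lesssim\min\{t^{-1/3},\ t^{-1/2}\delta^{-1/4}\}.
$$

For $|d|>Ct$, integration by parts gives $|\mathcal J|\lesssim1/|d|$. Hence, for $q=3,4$,

$$
\sum_d|\mathcal J(t,d)|^q\lesssim t^{-q/3}+t^{-q/2}\sum_{1\le d\le Ct}(t/d)^{q/4}.
$$

This is Eq. (4). Negative times follow by conjugation, and $|t|\le1$ is covered by $\|B\|\lesssim1$.

Finally, $|\psi_j^\pm|\lesssim\min(1,j|\sin\xi|)$ and $\varrho\lesssim1/|\sin\xi|$. In the variable $\nu$, the integral in Eq. (A1) therefore has density $O(j)$. Plancherel's theorem gives $\int|B_{jl}|^2dt\lesssim j^2$ on the half-line. Summing against the exponentially localized weights proves Eq. (5).

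## Appendix B: Proof of Lemma 3

The Hessian of $U$ is at least $\gamma_0+\inf W''>0$. The Brascamp–Lieb inequality [15] then gives $\operatorname{Var}Y\le C\langle|\nabla Y|^2\rangle$, with $C$ independent of $n$. Applying it to $|Y-\langle Y\rangle|^{q/2}$, inductively for $q=4,8,\dots$, gives

$$
\|Y-\langle Y\rangle\|_q\lesssim\big\||\nabla Y|\big\|_q . \tag{B1}
$$

Odd functions have mean zero. In particular, all moments of $z_j$ are uniformly bounded. For odd functions $\theta_j$ whose derivatives obey a common polynomial bound, Eq. (B1) gives

$$
\Big\|\sum_jc_j\theta_j(z_j)\Big\|_q\lesssim|c| . \tag{B2}
$$

Integration by parts yields

$$
K\langle xx^{\mathsf T}\rangle+\varepsilon\langle bx^{\mathsf T}\rangle=1,\qquad
K\langle xb^{\mathsf T}\rangle+\varepsilon\langle bb^{\mathsf T}\rangle=\operatorname{diag}\langle b'(x_j)\rangle .
$$

By Eq. (B2), the matrices multiplied by $\varepsilon$ have bounded operator norm. The first identity then gives $\langle b'(x_j)\rangle=3w_j+O(\varepsilon)$. Thus, in operator norm,

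$$
\langle xx^{\mathsf T}\rangle=K^{-1}+O(\varepsilon),\qquad
\langle xb^{\mathsf T}\rangle=3K^{-1}\operatorname{diag}(w)+O(\varepsilon). \tag{B3}
$$

Put $\mathcal K=N(Y)+|\varepsilon|[Y]$, and let $A_l$ be the slice of $A$ with first index $l$. We have

$$
\langle\nabla Y\rangle=\ell+\tfrac12A{:}\big(\langle zz^{\mathsf T}\rangle-K^{-1}\oplus1\big),
$$

so $|\langle\nabla Y\rangle|\lesssim\mathcal K$. Equations (B1) and (B2) give $\|\partial_lY\|_q\lesssim|\langle\partial_lY\rangle|+|A_l|$. Hence

$$
\sum_l\|\partial_lY\|_q^2\lesssim\mathcal K^2 . \tag{B4}
$$

Since $Y$ is odd, Eq. (B1) now gives $\|Y\|_q\lesssim\mathcal K$.

The function $V=-L_1Y/\varepsilon=\sum_jb(x_j)\partial_{p_j}Y$ is also odd, so it suffices to bound its gradient. Derivatives falling on $b$ contribute

$$
\sum_j\|b'(x_j)\partial_{p_j}Y\|_2^2\lesssim\mathcal K^2,
$$

by Eq. (B4) with $q=4$. The remaining part of $\partial_lV$ is

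$$
V_l=\sum_{j,m}A_{l,p_j,m}\,b(x_j)\,z_m .
$$

Applying Eq. (B1), and then Eq. (B2) to each partial derivative, gives $\operatorname{Var}V_l\lesssim|A_l|^2$.

By Eq. (B3), the vector of means $(\langle V_l\rangle)_l$ has the form $A{:}X_1+A{:}X_2$. Here $X_1$ has Hilbert–Schmidt norm $\lesssim|w|\lesssim1$, and $\|X_2\|\lesssim|\varepsilon|$. The length of this vector is therefore $\lesssim|A|+|\varepsilon|[Y]$. Summing the three contributions gives $\|V\|_2\lesssim\mathcal K$. ∎

## Appendix C: Second-order breaking of the symmetry

In this appendix $G=D^{-1}$ refers to the periodic chain, for which Eqs. (B1) and (B2) hold unchanged. Its entries are nonnegative, its row sums equal $1/\gamma_0$, and its diagonal is constant.

Let $\phi$ be a Bloch mode, so that $|\phi_j|^2=1/n$. Put $Q=\phi^*x$ and $\mathcal F=\phi^*\nabla U$. Integration by parts gives $\langle\mathcal F\bar Q\rangle=1$ and $\langle|\mathcal F|^2\rangle=\omega^2+\langle f'(x_1)\rangle$. In $L^2$, therefore,

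$$
\omega^2+\langle f'(x_1)\rangle-v=\operatorname{dist}(\mathcal F,\mathbb CQ)^2=\varepsilon^2\operatorname{dist}(\phi^*H,\mathbb CQ)^2+O(|\varepsilon|^3), \tag{C1}
$$

where $H_j=x_j^3-3G_{jj}x_j$.

Let $\mathsf d_j=\sum_lG_{jl}\partial_{x_l}$. Using $\langle x_j\chi\rangle=\langle\mathsf d_j\chi\rangle-\langle(Gf)_j\chi\rangle$ three times, we get

$$
\langle H_j\psi\rangle=\langle\mathsf d_j^3\psi\rangle-\Big\langle(Gf)_j\big[(x_j^2-G_{jj})\psi+x_j\mathsf d_j\psi+\mathsf d_j^2\psi\big]\Big\rangle .
$$

Take $\psi=\bar Q$ or $\psi=\overline{\phi^*H}$, multiply by $\bar\phi_j$, and sum over $j$. In both cases $\mathsf d_j\psi$ and $\mathsf d_j^2\psi$ are $O(n^{-1/2})$ in every $L^q$. The last two terms thus contribute $O(\varepsilon)$.

The function $\sum_j\bar\phi_j(Gf)_j(x_j^2-G_{jj})$ is odd, and each of its partial derivatives is $O(\varepsilon n^{-1/2})$ in $L^2$. By Eq. (B1), the remaining correction is also $O(\varepsilon)$. Hence

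$$
\langle\phi^*H\,\bar Q\rangle=O(\varepsilon),\qquad
\langle|\phi^*H|^2\rangle=6\sum_{j,l}\bar\phi_jG_{jl}^3\phi_l+O(\varepsilon).
$$

Since $\langle|Q|^2\rangle\gtrsim1$, the squared distance on the right of Eq. (C1) equals this last sum, with its factor 6, up to $O(\varepsilon)$.

Adding the two modes of wave number $\xi$ takes the trace of the $2\times2$ Bloch symbol of $(G_{jl}^3)$. The periodic Green function is the periodization of Eq. (2). Up to $O(e^{-cn})$, the trace is therefore

$$
2g^3\sum_{m\in\mathbb Z}\rho^{3|m|}e^{im\xi}=\frac{2g^3(1-\rho^6)}{1-2\rho^3\cos\xi+\rho^6}.
$$

Inserting this in Eq. (C1) proves Theorem 3(c). ∎
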